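\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Chaotic bound states of domain walls and failure of soliton resolution for the Landau-Lifshitz-Gilbert equation in a nanowire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behaviour of the Landau-Lifshitz-Gilbert flow in a ferromagnetic nanowire with easy axis $e_1$, Dzyaloshinskii-Moriya interaction, and a constant applied field along $e_1$.

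Our main result is that soliton resolution fails for this equation. For small damping and a weak field, we construct finite energy solutions made of three domain walls which neither separate nor annihilate, and whose relative motion has positive entropy. For every damping, we construct bound trains of any odd number of walls. These solutions require the field to oppose the magnetization at one end of the wire at least: in all other cases, we prove that every finite energy solution resolves into stationary profiles.
\end{abstract}

\section{Introduction}

\subsection{The nanowire model and its domain walls}

Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. The magnetization of an infinite wire directed along $e_1$ is a map $m:\R\to\mathbb S^2$. As in \cite{CI,CF}, its energy is
\[
E_\gamma(m)=\frac12\int_\R |\partial_xm|^2+2\gamma\,\partial_xm\cdot(e_1\wedge m)+(1-m_1^2)\,dx,\qquad |\gamma|<1,
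\]
where $\gamma$ measures the Dzyaloshinskii-Moriya interaction. It evolves according to
\begin{equation}\tag{LLG}\label{llg}
\partial_tm=m\wedge H-\alpha\, m\wedge(m\wedge H),\qquad H=-\delta E_\gamma(m)+he_1 .
\end{equation}
Here $\alpha>0$ is the damping, and the applied field $h\in\R$ is \emph{constant} throughout this paper. The gauge group $G=\R\times\R/2\pi\mathbb Z$ acts on solutions by translations and by the rotations $R_\phi$ about $e_1$.

The parameter $\gamma$ can be removed. Put $\Gamma=\sqrt{1-\gamma^2}$. Since
\[
\partial_{xx}(R_{\gamma x}m)=R_{\gamma x}\big(\partial_{xx}m+2\gamma e_1\wedge\partial_xm-\gamma^2(m_2e_2+m_3e_3)\big),
\]
$m$ solves \eqref{llg} if and only if $R_{\gamma x/\Gamma}\,m(t/\Gamma^2,x/\Gamma)$ solves it with $(\gamma,h)$ replaced by $(0,h/\Gamma^2)$. This change of unknown preserves the spaces used below and the orbits of $G$. \emph{We therefore take $\gamma=0$ and write $E=E_0$; all our results transfer to every $|\gamma|<1$.} The equation is then also invariant under $x\mapsto-x$ and under $(m_1,m_2,m_3,h)\mapsto(-m_1,m_2,-m_3,-h)$.

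With the notation
\[
v=m_2+im_3,\qquad n=e_1-m_1m,\qquad \tau=\partial_{xx}m+|\partial_xm|^2m+m_1n,\qquad \ee=\tfrac12(|\partial_xm|^2+|v|^2),
\]
we have $|n|=|v|$ and $E=\int\ee$, and \eqref{llg} reads
\begin{equation}\label{eq:F}
\partial_tm=\alpha F+m\wedge F,\qquad F=\tau+hn .
\end{equation}

The domain wall of orientation $\sigma\in\{\pm1\}$ and parameter $\zeta=y+i\phi\in\C/2\pi i\mathbb Z$ is
\[
w^\sigma_\zeta(x)=\big(\sigma\tanh(x-y),\ \sech(x-y)\cos\phi,\ \sech(x-y)\sin\phi\big).
\]
It satisfies $\partial_xw=\sigma n$, $\tau=0$ and $E=2$. It solves \eqref{llg} when $\dot y=-\sigma\alpha h$ and $\dot\phi=-h$ \cite{GRS}. Given $N$, alternating signs $\sigma_k=(-1)^{k-1}\sigma_1$, and $\zeta=(\zeta_1,\dots,\zeta_N)$ with $\zeta_k=y_k+i\phi_k$ and $y_1<\dots<y_N$, we set
\[
W_\zeta=-\sigma_1e_1+\sum_{k=1}^N(w_k+\sigma_ke_1),\qquad w_k=w^{\sigma_k}_{\zeta_k}.
\]
The interaction of neighbouring walls will be measured by
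\begin{equation}\label{def:f}
f_k=-4\,\overline{e^{\zeta_k-\zeta_{k+1}}}\quad(1\le k<N),\qquad f_0=f_N=0,\qquad \mu=\max_k e^{y_k-y_{k+1}} .
\end{equation}

\subsection{Functional setting and Cauchy theory}

For $s=1,2$, let $\HH^s$ be the set of continuous maps $m:\R\to\mathbb S^2$ with $\|v\|_{L^2}+\|\partial_x^sm\|_{L^2}<\infty$. Such a map tends to $e_1$ or to $-e_1$ at each end of the wire. We rely on the following result, in the form recalled in \cite[Theorem 1.1]{CF}.

\begin{theorem}[\cite{CI}]\label{th:lwp}
For $m_0\in\HH^s$ there is a unique maximal solution $m\in\mathscr C([0,T_+),\HH^s)$ of \eqref{llg}. It depends continuously on $m_0$ on compact subintervals of $[0,T_+)$, and $E(m(t))\to\infty$ as $t\uparrow T_+$ if $T_+<\infty$. If $s=2$, then
\begin{equation}\label{eq:dE}
\frac{d}{dt}E(m)=-\alpha\|\tau\|_{L^2}^2-\alpha h\int\tau\cdot n\,dx\le-\frac\alpha2\|\tau\|_{L^2}^2+\alpha h^2E(m).
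\end{equation}
\end{theorem}

In particular, $\HH^2$ solutions are global. By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{eq:H2}
\|\partial_{xx}m\|_{L^2}^2\le C(\|\tau\|_{L^2}^2+E+E^3).
\end{equation}
Approximating the initial data and using \eqref{eq:dE} and \eqref{eq:H2}, we see that an $\HH^1$ solution lies in $\HH^2$ at almost every positive time. Hence it is global too, and it lies in $\HH^2$ for all $t>0$.

\subsection{Statement of the main results}

The stability of one wall was studied in \cite{CL,GGRS,RS}, and C\^ote and Ignat \cite{CI} proved its nonlinear asymptotic stability under small fields. C\^ote and Ferriere \cite{CF} did the same for two walls which the field pulls apart. Ferriere \cite{Fe} classified the stationary solutions for constant $h$. For $h>0$ there is one of them, $w_h$, which is not constant and tends to $e_1$ at both ends. He also found that none resembles three or more walls.

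Behind these works lies the question of \emph{soliton resolution}, raised for this equation in \cite[Section 1.3]{Fe}: does a finite energy solution split, for large times, into independent coherent structures? There are good reasons to think so. The equation is dissipative, and the field moves neighbouring walls in opposite directions, so that two of them should either separate or collide. Resolution does hold for the one-dimensional damped Klein-Gordon equation \cite{CMY} and, under generic assumptions, for bistable parabolic gradient systems on the line \cite{Ri}.

We show that the answer is negative, and that it cannot be saved by adding travelling waves or periodic solutions to the list of structures. For $m$ close to some $W_\zeta$, we denote by $\zeta(m)$ its modulation parameters (Lemma \ref{lem:mod}). The \emph{shape} of three consecutive walls is the gauge invariant quantity $(\zeta_2-\zeta_1,\zeta_3-\zeta_2)$.

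We say that a function $z$ on $[0,\infty)$ has \emph{positive entropy} if there is $c>0$ with the following property. For all large $\Theta$, there are at least $e^{c\Theta}$ times $t$, as late as we wish, such that the segments $z(t+\cdot)|_{[0,\Theta]}$ are at mutual uniform distance at least $c$. A sequence $\omega\in\{1,2\}^{\mathbb N}$ is \emph{admissible} if it is a concatenation of the words $12$ and $21$. It is \emph{universal} if moreover it contains every finite concatenation of these words. Finally, let $J_1=[0.3,0.6]$ and $J_2=[0.04,0.15]$.

\begin{theorem}[Chaotic bound states]\label{th:chaos}
There is $\alpha_0>0$ such that, for each $\alpha\in(0,\alpha_0)$, the following holds with a constant $C=C(\alpha)$. Let $\delta>0$ and $h=-\e$, with $0<\e\le\e_0(\alpha,\delta)$. For every admissible sequence $\omega$, there is a solution $m\in\mathscr C([0,\infty),\HH^2)$ of \eqref{llg} whose parameters $\zeta(t)=\zeta(m(t))$, with $N=3$ and $\sigma_1=+1$, have these properties.
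\begin{enumerate}
\item For all $t\ge0$ and $k=1,2$,
\[
\|m(t)-W_{\zeta(t)}\|_{H^1}\le\delta,\qquad |y_{k+1}(t)-y_k(t)-\ln(1/\e)|\le C .
\]
\item There are times $0=t_0<t_1<\cdots$ with $C^{-1}\le\e(t_{l+1}-t_l)\le C$ such that, for all $l$,
\[
\phi_2(t_l)-\phi_1(t_l)-\pi\in J_{\omega_l}\pmod{2\pi}.
\]
\item If $\omega$ is universal, the shape of $m$ has positive entropy.
\end{enumerate}
The same statement holds with a fourth wall added on the left, whose distance to the other three tends to infinity. The solution then tends to $e_1$ at both ends of the wire.
\end{theorem}

A function which is asymptotically constant, periodic or almost periodic does not have positive entropy, because the translates of an almost periodic function are precompact for the uniform norm. So the solution in point 3 does not approach any such regime modulo $G$. As its three walls never separate, it does not approach a decoupling sum of such regimes either. The four-wall solutions have the same limits at infinity and the same sign of $h$ as the 2-domain walls of \cite{CF}. Small damping is the physical regime, and the chaos arises here with no time dependence or inhomogeneity in the equation.

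Bound states exist in fact for every damping, and with arbitrarily many walls.

\begin{theorem}[Trains of walls]\label{th:trains}
Let $\alpha,\delta>0$, let $N\ge3$ be odd and $\sigma_1=+1$. Set
\[
f_k^*=\frac{\alpha(N-k)}{N\alpha-i}\quad(k\text{ odd}),\qquad f_k^*=-\frac{\alpha k}{N\alpha-i}\quad(k\text{ even}).
\]
If $h=-\e$ and $\e>0$ is small enough, there is a solution $m\in\mathscr C([0,\infty),\HH^2)$ such that, for all $t\ge0$ and $1\le k<N$,
\[
\|m(t)-W_{\zeta(t)}\|_{H^1}\le\delta,\qquad |f_k(t)/\e-f_k^*|\le\delta .
\]
\end{theorem}

The proof shows that these walls travel together, at a mean speed close to $\frac{N(1+\alpha^2)}{1+N^2\alpha^2}\,\alpha\e$. In both theorems, the field opposes the magnetization at one end of the wire at least. This is necessary.

\begin{theorem}[Resolution when the field is not opposed]\label{th:res}
Let $\alpha>0$ and $h\ge0$, and let $m$ be a solution with initial data in $\HH^1$. If $h>0$, assume that $m(0,\pm\infty)=e_1$. Then there are $N\ge0$ and $g_k(t)=(y_k(t),\phi_k(t))\in G$, $1\le k\le N$, such that $y_{k+1}-y_k\to\infty$ and, as $t\to\infty$,
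\[
\|m(t)-W_{\zeta(t)}\|_{H^1}\to0\quad\text{if }h=0,\qquad
\Big\|m(t)-e_1-\sum_{k=1}^N(g_k(t).w_h-e_1)\Big\|_{H^1}\to0\quad\text{if }h>0 .
\]
\end{theorem}

By the symmetries of the equation, Theorems \ref{th:chaos} and \ref{th:res} cover all signs of $h$ and all limits at infinity. Thus, for small damping and a weak field, \emph{resolution holds for all solutions with given limits at infinity if and only if $h\,m_1(\pm\infty)\ge0$.} The solutions of Theorems \ref{th:chaos} and \ref{th:trains} are obtained by shooting, and we do not claim that they are stable. They do not contradict resolution for generic data.

\medskip

We first prove that, for a weak field, the walls obey a system of ordinary differential equations up to a small error. Such reductions are classical for dissipative equations \cite{ZM}. They were used to produce chaos in forced or perturbed Ginzburg-Landau equations \cite{TZ}, and formal equations for a pair of magnetic walls appear in the physics literature \cite{RSE}. Our derivation combines modulation, as in \cite{CF}, with a flux computation in the spirit of \cite{BOS}.

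The main new point is the analysis of the three-wall system. When $\alpha$ is small, the first two walls approach each other and abruptly transfer their interaction to the last two. These move apart, and the cycle starts again. The transfer can pass close to a pole of the solution, and this dissipates an amount of energy which we are free to choose. That freedom lets us both keep the walls bound and make the cycle strongly expanding. We conclude by stretching paths, as in the theory of topological horseshoes \cite{KY}. Theorem \ref{th:res} follows the usual compactness scheme for gradient-like flows (see for example \cite{CMY}).

Section \ref{sec:proof} states the reduction and the description of one cycle, and deduces Theorems \ref{th:chaos} and \ref{th:trains} from them. These two ingredients are proved in Sections \ref{sec:red} and \ref{sec:cycle} respectively. Section \ref{sec:res} contains the proof of Theorem \ref{th:res}.

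\section{Construction of the bound states}\label{sec:proof}

\subsection{Preliminary results}

Fix $N\ge2$ and $\sigma_1$, and let $d(m)=\inf_\zeta\big(\|m-W_\zeta\|_{H^1}+\mu(\zeta)\big)$.

\begin{lem}[Modulation]\label{lem:mod}
There are $d_0>0$ and a continuous map $m\mapsto\zeta(m)$ on $\{m\in\HH^1:d(m)\le d_0\}$, commuting with $G$, such that for $\zeta=\zeta(m)$ and all $k$,
\begin{equation}\label{eq:orth}
\int(m-W_\zeta)\cdot\partial_{y_k}W_\zeta\,dx=\int(m-W_\zeta)\cdot\partial_{\phi_k}W_\zeta\,dx=0 .
\end{equation}
If $\|m-W_{\zeta'}\|_{H^1}+\mu(\zeta')\to0$, then $\zeta(m)-\zeta'\to0$. If $t\mapsto m(t)$ is $\mathscr C^1$ for the $L^2$ distance, then $\zeta(m(t))$ is $\mathscr C^1$ and
\begin{equation}\label{eq:dzeta}
2\dot\zeta_k=\int\partial_tm\cdot\partial_{y_k}W_\zeta\,dx+i\int\partial_tm\cdot\partial_{\phi_k}W_\zeta\,dx+o(1)\|\partial_tm\|_{L^2},
\end{equation}
where $o(1)\to0$ as $d(m)\to0$.
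\end{lem}

The next statement gives the motion of the walls, for as long as their interactions are not much stronger than the field.

\begin{prop}[Reduced dynamics]\label{prop:red}
Fix $\alpha,K,\Lambda>0$, and let $h=-\e$ with $\e>0$ small. Let $\zeta^0$ satisfy $\max_k|f_k(\zeta^0)|\le K\e$, and let $m$ be the solution with $m(0)=W_{\zeta^0}/|W_{\zeta^0}|$. There is $t_*\in(0,\infty]$ such that the following holds, with $\zeta(t)=\zeta(m(t))$.
\begin{enumerate}
\item $\zeta(0)=\zeta^0+o(1)$, and on $[0,t_*)$ we have $\|m-W_\zeta\|_{H^1}=o(1)$ and $\max_k|f_k|<3K\e$.
\item If $t_*<\infty$, then $\max_k|f_k(t)|\to3K\e$ as $t\uparrow t_*$.
\item For $0\le t\le t'<t_*$ with $t'-t\le\Lambda/\e$,
\begin{equation}\label{eq:law}
\zeta_k(t')-\zeta_k(t)=\int_t^{t'}(\alpha+i\sigma_k)(\sigma_k\e+f_{k-1}-f_k)\,dt''+o(1).
\end{equation}
\end{enumerate}
Here $o(1)\to0$ as $\e\to0$, uniformly in $\zeta^0$, $t$ and $t'$.
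\end{prop}

For $N=3$ and $\sigma_1=+1$, put
\[
X=\overline{f_1}/\e,\qquad Y=f_2/\e,\qquad s=2\alpha\e t,\qquad \lambda=\frac1{2\alpha},\qquad\beta=\frac12-i\lambda .
\]
Up to additive constants, $\log X=\zeta_1-\zeta_2$ and $\log Y=\overline{\zeta_2-\zeta_3}$. Without its error term, \eqref{eq:law} becomes $d\zeta_1/ds=\bar\beta(1-\bar X)$ together with
\begin{equation}\label{ode}
X'=X(1-\bar X+\beta Y),\qquad Y'=Y(-1-\bar Y+\bar\beta X).
\end{equation}
We study \eqref{ode} for large $\lambda$. For $X,Y\neq0$, define
\[
u=-\frac1\lambda\ln|XY|,\qquad\vartheta=-\arg X,\qquad p=\frac{\sin\vartheta}{\sin(\vartheta+u)} .
\]
Let $p_1=1/2$ and $p_2=1/9$, and let $\eta>0$ be a small absolute constant. Consider the conditions
\begin{equation}\label{eq:sec}
0.4\le u\le1.1,\qquad \big|\ln|Y/X|\big|\le1,\qquad \Im Y<0 .
\end{equation}
For $j=1,2$, let $\Sigma_j$ be the set where \eqref{eq:sec} holds, $0<\vartheta<\pi-u$ and $|p-p_j|\le\eta$. Since $\cot\vartheta=(p^{-1}-\cos u)/\sin u$, for small $\eta$ we have $\vartheta\in J_j$ on $\Sigma_j$.

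A \emph{crossing} of $\Sigma_j$ is a continuous path in $\Sigma_j$, parametrized by a compact interval, with $p=p_j-\eta$ at one end and $p=p_j+\eta$ at the other. When $\vartheta$ runs through $[0,1]$, $p$ goes from $0$ to a value above $0.8$. Hence:
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{a path on which \eqref{eq:sec} holds, and along which $\arg X$ varies by at least $4\pi$, contains a crossing of $\Sigma_1$ and a crossing of $\Sigma_2$.}
\end{equation}
Finally, let
\[
\kappa(u)=\frac u{\sin u},\qquad \Psi_j(u)=\frac12\Big(\ln\frac1{4p_j}+\kappa(u)\Big(\frac14-p_j\Big)\Big),\qquad M=\max(|X|,|Y|).
\]

\begin{prop}[One cycle]\label{prop:cycle}
There are absolute constants $\eta,C_0>0$ such that the following holds for $\lambda$ large. Every crossing of $\Sigma_j$ has a subpath, and a continuous function $T\in[\lambda/3,2\lambda]$ on it, such that the solutions of \eqref{ode} issued from this subpath exist on $[0,T]$ and satisfy:
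\begin{enumerate}
\item[(a)] $\big|\ln|X|\big|+\big|\ln|Y|\big|\le C_0\lambda$ on $[0,T]$, $|X(T)|=|Y(T)|$ and $\Im Y(T)\le-|Y(T)|/C_0$;
\item[(b)] $\big|\lambda(u(T)-u(0))-\Psi_j(u(0))\big|\le10^{-4}$;
\item[(c)] $\arg X(T)$ varies by at least $6\pi$ along the subpath;
\item[(d)] $\Re\int_0^T\bar\beta(1-\bar X)\,ds\ge T$;
\item[(e)] for some $0<a<b<T$, we have $M\le C_0\lambda^{-3}$ on $[0,a]\cup[b,T]$, while $\min_{[a,b]}M\ge\lambda^{-3}/C_0$ and $\max_{[a,b]}M\ge1/C_0$.
\end{enumerate}
\end{prop}

\subsection{Chaotic solutions}

\begin{proof}[Proof of Theorem \ref{th:chaos}, assuming Lemma \ref{lem:mod} and Propositions \ref{prop:red} and \ref{prop:cycle}]
We fix $\lambda$ large, then let $\e\to0$. Apply Proposition \ref{prop:red} with $K=e^{C_0\lambda}$ and $\Lambda=2\lambda^2$, which corresponds to a duration $2\lambda$ in the variable $s$. Write $z(t)=(X,Y)$ for the values computed from $\zeta(m(t))$.

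\step{Step 1. Following a cycle.} Suppose that $t<t_*$, and that the solution of \eqref{ode} issued from $z(t)$ satisfies (a) on $[0,T]$, with $T\le2\lambda$. In the variables $(\log X,\log Y)$, the vector field of \eqref{ode} is Lipschitz on $\{M\le3K\}$. By \eqref{eq:law} and Gr\"onwall's lemma, $z(t+s/(2\alpha\e))$ stays within $o(1)$ of that solution in these variables, as long as $s\le T$ and $t_*$ is not reached. In particular $M\le2K$, so point 2 of Proposition \ref{prop:red} gives $t_*>t+T/(2\alpha\e)$. The error $o(1)$ does not depend on $t$.

\step{Step 2. Nested intervals.} Take a path of parameters $\zeta^0(\xi)$ on which $u=3/4$, $|X|=|Y|$ and $\arg Y=-\pi/2$, and along which $\arg X$ varies by $6\pi$. Let $m^\xi$ be the corresponding solutions. We construct compact intervals $\Xi_0\supset\Xi_1\supset\cdots$ and continuous functions $t_l$ on $\Xi_l$ such that:
\begin{quote}
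$t_l(\xi)<t_*(\xi)$ on $\Xi_l$; the path $\xi\mapsto z^\xi(t_l(\xi))$ is a crossing of $\Sigma_{\omega_l}$; and $u\in[1/2,1]$ on this path if $l$ is even.
\end{quote}
For $l=0$ we take $t_0=0$ and use \eqref{eq:star}.

Given $\Xi_l$ and $t_l$, apply Proposition \ref{prop:cycle} to the crossing. On the resulting subinterval, set $t_{l+1}=t_l+T/(2\alpha\e)$. By Step 1, $t_{l+1}<t_*$. The path $\xi\mapsto z^\xi(t_{l+1}(\xi))$ is continuous by Theorem \ref{th:lwp}, and it is within $o(1)$ of $(X(T),Y(T))$ in logarithmic variables. So it satisfies the last two conditions in \eqref{eq:sec}, and $\arg X$ varies along it by at least $4\pi$.

It remains to control $u$. By (b), $u$ changes by $O(1/\lambda)$ in one cycle, which is enough when $l+1$ is odd. When $l+1$ is even, $\{\omega_{l-1},\omega_l\}=\{1,2\}$. Denoting by $u_l$ the value of $u$ at time $t_l$, we obtain from (b), for $\lambda$ large and $\e$ small,
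\[
\big|\lambda(u_{l+1}-u_{l-1})-\Psi(u_{l-1})\big|\le5\cdot10^{-4},\qquad \Psi(u)=\Psi_1(u)+\Psi_2(u)=\frac12\Big(\ln\frac98-\frac{u}{9\sin u}\Big).
\]
Now $\Psi(1/2)>9\cdot10^{-4}$ and $\Psi(1)<-7\cdot10^{-3}$. Thus $u_{l+1}>u_{l-1}$ if $u_{l-1}$ is close to $1/2$, and $u_{l+1}<u_{l-1}$ if $u_{l-1}$ is close to $1$. For $\lambda$ large, this gives $u_{l+1}\in[1/2,1]$. In both cases \eqref{eq:sec} holds, and \eqref{eq:star} provides $\Xi_{l+1}$.

Choose $\xi\in\bigcap_l\Xi_l$ and set $m=m^\xi$. As $t_l\to\infty$, we have $t_*=\infty$. Point 1 of the theorem follows from Proposition \ref{prop:red} and (a). Point 2 holds because $z(t_l)\in\Sigma_{\omega_l}$ and $\vartheta=\phi_2-\phi_1-\pi$.

\step{Step 3. Entropy.} By (e) and Step 1, the half-line is divided into \emph{quiet} intervals $\mathcal I_l\ni t_l$, on which $M\le2C_0\lambda^{-3}$, and intervals between them. On each of the latter, $M\ge\lambda^{-3}/(2C_0)$ everywhere and $M\ge1/(2C_0)$ somewhere. At $t_l$ we have $M\le e^{-\lambda/6}$. On a quiet interval, \eqref{ode} shows that $\arg X$ varies by $O(1/\lambda)+o(1)$, so $\vartheta$ stays within $10^{-2}$ of $J_{\omega_l}$.

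Suppose that the segments $z(t_l+\cdot)$ and $z(t_{l'}+\cdot)$ are within $10^{-2}$ of each other on $[0,\Theta]$, in logarithmic variables. Let $\mathcal T\subset[0,\Theta]$ be the set of instants at which at least one of them is at a time of the sequence $(t_j)$. At such an instant, both segments are quiet.

Two elements of $\mathcal T$ lie in the same quiet interval of one segment if and only if they do so for the other. Indeed, the maximum of $M$ between them is at most $2C_0\lambda^{-3}$ in one case, and at least $1/(2C_0)$ in the opposite case. Since each quiet interval contains a time $t_j$, the quiet intervals of the two segments match in order. As $\operatorname{dist}(J_1,J_2)=0.15$, it follows that $\omega_{l+j}=\omega_{l'+j}$ whenever $Cj/\e\le\Theta$, with $C$ as in point 2.

A universal sequence contains $2^j$ distinct words of length $2j$, at arbitrarily late positions. We thus obtain at least $2^{\lfloor\e\Theta/(2C)\rfloor}$ segments at mutual distance at least $10^{-2}$. This proves point 3.

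\step{Step 4. The fourth wall.} Add a wall with index $0$ and $\sigma_0=-1$, placed so that its interaction $f_0$ with wall $1$ satisfies $|f_0|\le\e^2$ at $t=0$. Use Proposition \ref{prop:red} with four walls. As long as $f_0=o(\e)$, it only adds $o(1)$ to the equations of the other three walls, and $y_0$ decreases up to an error $o(1)$ per cycle. During a cycle, $y_1$ moves by at most $C(\lambda)$. By (d), it has increased by at least $\lambda/4$ at the end of the cycle. By induction, $|f_0|\le C(\lambda)\e^2$ at all times and $y_1-y_0\to\infty$. Steps 1 to 3 are unchanged.
\end{proof}

\subsection{Trains of walls}

\begin{proof}[Proof of Theorem \ref{th:trains}]
A direct computation gives, for $1\le k\le N$,
\[
(\alpha+i\sigma_k)(\sigma_k+f^*_{k-1}-f^*_k)=\frac{1+\alpha^2}{N\alpha-i}.
\]
So, when $f=\e f^*$, all the walls have the same velocity in the reduced system. Write $f_k=\e f_k^*\,\overline{e^{\ell_k}}$, so that $\ell_k=\zeta_k-\zeta_{k+1}$ up to a constant. In the time variable $\e t$, the system linearized at $\ell=0$ is
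\[
\dot\ell_k=V_k-V_{k+1},\qquad V_k=(\alpha+i\sigma_k)\,\overline{(a_{k-1}-a_k)},\qquad a_k=\overline{f_k^*}\,\ell_k,\qquad a_0=a_N=0 .
\]
Summing by parts, we find
\[
\frac d{dt}\,\frac12\Re\sum_k\overline{f^*_k}\,\ell_k^2=-\alpha\sum_k|a_k-a_{k-1}|^2 .
\]
As $f_k^*\ne0$ for $1\le k<N$, the right-hand side is negative definite. Hence there is no eigenvalue on the imaginary axis.

Split $\ell=(\ell_+,\ell_-)$ into unstable and stable parts, and use the norm $\max(|\ell_+|,|\ell_-|)$. Choose $\Lambda$ such that the time $\Lambda$ linearized flow $A=\operatorname{diag}(A_+,A_-)$ satisfies $\|A_+^{-1}\|\le1/2$ and $\|A_-\|\le1/2$. Take $\rho$ small, and then $\e$ small. For $|\xi|\le\rho$, start from parameters $\zeta^0$ with $\ell=(\xi,0)$, and let $\ell^j$ be the value of $\ell$ at time $j\Lambda/\e$. Proposition \ref{prop:red} and Gr\"onwall's lemma give
\[
\ell^0=(\xi,0)+b^{-1},\qquad \ell^{j+1}=A\ell^j+b^j,\qquad |b^j|\le\rho/4,
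\]
as long as $|\ell^0|,\dots,|\ell^j|<2\rho$. Between these times, $|\ell|\le C\rho$.

Let $\chi$ be a continuous cut-off with values in $[0,1]$, equal to $1$ on $[0,\rho]$ and to $0$ beyond $3\rho/2$. Then $\tilde b^j=b^j\prod_{i\le j}\chi(|\ell^i|)$ extends by zero to a continuous function of $\xi$. By Brouwer's theorem, there is $\xi$ such that
\[
\xi=-b_+^{-1}-\sum_{j\ge0}A_+^{-j-1}\tilde b^j_+(\xi).
\]
For this $\xi$, the sequence defined by $\tilde\ell^0=\ell^0$ and $\tilde\ell^{j+1}=A\tilde\ell^j+\tilde b^j$ satisfies $\tilde\ell^j_+=-\sum_{i\ge j}A_+^{j-i-1}\tilde b^i_+$. Hence $|\tilde\ell^j|\le\rho/2$ for all $j$. By induction, all the cut-offs equal $1$ and $\ell^j=\tilde\ell^j$. Thus $|\ell|\le C\rho$ for all times, which proves the theorem.
\end{proof}

\section{One cycle of the three-wall system}\label{sec:cycle}

In this section we prove Proposition \ref{prop:cycle}. The symbols $o(\cdot)$, $O(\cdot)$ and $\asymp$ refer to the limit $\lambda\to\infty$, and are uniform for initial data in $\Sigma_1\cup\Sigma_2$. The letters $u$ and $p$ denote the initial values of these quantities. We will use the following form of \eqref{ode}:
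\begin{equation}\label{eq:polar}
\begin{aligned}
(\ln|X|)'&=1-\Re X+\tfrac12\Re Y+\lambda\Im Y, &(\arg X)'&=\Im X+\tfrac12\Im Y-\lambda\Re Y,\\
(\ln|Y|)'&=-1-\Re Y+\tfrac12\Re X-\lambda\Im X, &(\arg Y)'&=\Im Y+\tfrac12\Im X+\lambda\Re X .
\end{aligned}
\end{equation}

\subsection{The two invariant planes}

When $Y=0$, the system reduces to $X_0'=X_0-|X_0|^2$. If $\varrho=-\Im X_0>0$, then $\varrho'=\varrho$ and $\arg X_0+\varrho$ is constant. So, for some constant $\vartheta_0$,
\[
X_0=\varrho\,\big(\cot(\vartheta_0+\varrho)-i\big).
\]
Suppose that $0<\vartheta_0<\pi-u$, and let $q=\sin\vartheta_0/\sin(\vartheta_0+u)$. For fixed $u$, each $q>0$ corresponds to exactly one $\vartheta_0$. Let $s_0$ be the time at which $\varrho=u$. Then $|X_0|\asymp e^{s-s_0}$ for $s\le s_0$, locally uniformly in $(q,u)$, and
\begin{equation}\label{eq:plane}
\begin{gathered}
X_0(s_0)=S(q,u):=\kappa(u)(\cos u-q)-iu,\\
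\int_{-\infty}^{s_0}\Re X_0\,ds=-\ln q,\qquad\int_{-\infty}^{s_0}|X_0|^2\,ds=-\ln q-\Re S(q,u).
\end{gathered}
\end{equation}
The first integral is computed with $ds=d\varrho/\varrho$. The second follows from $\Re X_0'=\Re X_0-|X_0|^2$.

When $X=0$, the system reduces to $Y_0'=-Y_0-|Y_0|^2$. Its solutions are the functions $-\overline{X_0(-s)}$, so the same formulas describe them.

We will also use the following consequence of Gr\"onwall's lemma. Let $(X,Y)$ solve \eqref{ode}, and let $X_0$ agree with $X$ at the start of an interval on which $\int|X_0|=O(1)$ and $\lambda\int|Y|=o(1)$. Then, on this interval,
\begin{equation}\label{eq:comp}
\log(X/X_0)=O\Big(\lambda\int|Y|\,ds\Big).
\end{equation}
The same holds with the roles of $X$ and $Y$ exchanged.

\subsection{Before the transfer}

Take initial data in $\Sigma_j$, and let $X_0(0)=X(0)$. We have $|X(0)|\asymp|Y(0)|\asymp e^{-\lambda u/2}$. Hence the parameter of $X_0$ is $q=p+o(1)$, and
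\[
s_0=\ln\frac u{|\Im X(0)|}=\frac{\lambda u}2+O(1).
\]
Set $s_\pm=s_0\pm\lambda^{-1/2}$. These times depend continuously on the data.

As long as $s\le s_-$ and $|Y|\le e^{-\lambda^{1/3}}$, the error in \eqref{eq:comp} is smaller than any power of $1/\lambda$. Then \eqref{eq:polar} gives
\[
\ln|Y(s)|=-\frac{\lambda u}2-s+\lambda ue^{s-s_0}+O(1).
\]
The explicit part is convex in $s$. It equals $-\lambda u/2+o(1)$ at $s=0$, and $-u\sqrt\lambda+O(1)$ at $s=s_-$. By continuity, the bound on $Y$ therefore holds on all of $[0,s_-]$. With $S=S(p,u)$, we obtain
\begin{equation}\label{eq:before}
X(s_-)=S+o(1),\qquad\ln|Y(s_-)|=-u\sqrt\lambda+O(1),\qquad\arg Y(s_-)=-\lambda\ln p+o(\lambda).
\end{equation}
Here and below, the arguments of $X$ and $Y$ are continued in time from their initial values in $(-\pi,0)$.

\subsection{The transfer}

Put $Z=Y/X$ and
\[
U=\frac{\bar\beta X-\beta Y}{i\lambda}=X+Y+\frac{X-Y}{2i\lambda}.
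\]
The products $XY$ cancel in $U'$, and we find the exact identities
\begin{align}
U'&=X-Y-|X|^2-|Y|^2+\frac{X+Y-|X|^2+|Y|^2}{2i\lambda},\label{eq:U}\\
(\log Z)'&=i\lambda U-2+\bar X-\bar Y,\label{eq:Z}\\
\big(\ln|XY|+\lambda\Im U\big)'&=-\Re(X+Y)+\tfrac12(|X|^2-|Y|^2).\label{eq:XY}
\end{align}
If $Z$ comes close to $-1$, then $X$ and $Y$ may be large although $U$ is bounded. We measure this effect by
\[
L=\int_{s_-}^{s_+}(|X|^2+|Y|^2)\,ds,\qquad r=\max\Big(0,\ 2\cos u-p-\frac L{\kappa(u)}\Big),
\]
with $L=\infty$ if the solution does not exist up to $s_+$. By \eqref{ode}, a solution can only cease to exist if $\int(|X|+|Y|)$ diverges, and then $\int(|X|^2+|Y|^2)$ diverges too. Hence \emph{$r$ is a continuous function of the initial data.}

\begin{lem}\label{lem:transfer}
If $r>0$, then $\int_{s_-}^{s_+}(|X|+|Y|)\,ds=o(1)$, and $|U|\asymp1$ on $[s_-,s_+]$. Moreover,
\[
Y(s_+)=-\overline{S(r,u)}+o(1),\qquad\ln|X(s_+)|=-(u+o(1))\sqrt\lambda,\qquad\arg Y(s_+)=-\lambda\ln p+o(\lambda).
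\]
\end{lem}

\begin{proof}
We have $L\le2\kappa(u)\le3$, so the first claim follows from the Cauchy-Schwarz inequality. Then \eqref{eq:U} and \eqref{eq:before} give
\[
U(s)=S-\int_{s_-}^s(|X|^2+|Y|^2)\,ds'+o(1).
\]
In particular, $\Im U=-u+o(1)$. By \eqref{eq:Z}, $\ln|Z|$ increases by $(2u+o(1))\sqrt\lambda$ on $[s_-,s_+]$, so that $\ln|Z(s_+)|=(u+o(1))\sqrt\lambda$. Therefore $Y(s_+)=U(s_+)+o(1)=S-L+o(1)$, and $S-L=-\overline{S(r,u)}$ by the definition of $r$. The estimate of $X(s_+)$ follows. Finally, by \eqref{eq:polar}, $\arg Y$ changes by $o(\lambda)$ on $[s_-,s_+]$.
\end{proof}

The next lemma is the key step. It shows that the value of $r$ can be prescribed.

\begin{lem}\label{lem:select}
For $\lambda$ large, every crossing of $\Sigma_j$ has a subpath on which $|r-1/4|\le\eta$, with $r=1/4-\eta$ at one end and $r=1/4+\eta$ at the other.
\end{lem}

\begin{proof}
By continuity, it is enough to find a point of the crossing where $r=0$, and a point where $r>1/4+\eta$.

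\step{Step 1. A point where $r=0$.} Suppose that $r>0$ on the whole crossing. Then $\arg Y(s_+)$ is a continuous function on it. By Lemma \ref{lem:transfer}, $\Im Y(s_+)<0$, so this function stays in one interval of length $\pi$. But it equals $-\lambda\ln p+o(\lambda)$, and $p$ goes from $p_j-\eta$ to $p_j+\eta$. This is impossible for $\lambda$ large.

\step{Step 2. A point where $L=o(1)$.} When $|1+Z|\ge1/5$, we have $|X|+|Y|\le C|U|$. As long as this condition holds, starting from $s_-$ and up to $s_+$ at most, \eqref{eq:U} and \eqref{eq:Z} give
\begin{equation}\label{eq:spiral}
U=S+o(1),\qquad(\log Z)'=\lambda\big(u+i\Re S+o(1)\big).
\end{equation}
The condition is satisfied when $\big|\ln|Z|\big|\ge1/4$, and also when $\Re Z\ge0$.

So, at every point of the crossing, $\ln|Z|$ increases transversally to the value $-1/4$, which it reaches at a time $s_*\in(s_-,s_+)$ depending continuously on the point. By \eqref{eq:before} and \eqref{eq:spiral}, $\arg Z(s_*)=-\lambda\ln p+o(\lambda)$. Hence there is a point of the crossing for which $Z(s_*)$ is real and positive.

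Consider this point. We have $|\Re S|/u=|\cos u-p|/\sin u\le2.4$. By \eqref{eq:spiral}, $\arg Z$ changes by at most $1.2+o(1)<\pi/2$ while $\ln|Z|$ goes from $-1/4$ to $1/4$, and $|Z|$ keeps increasing afterwards. Thus $|1+Z|\ge1/5$ on all of $[s_-,s_+]$, and $L=O(\lambda^{-1/2})$. At this point,
\[
r\ge2\cos(1.1)-\tfrac12-\eta-o(1)>\tfrac14+\eta .\qedhere
\]
\end{proof}

\subsection{After the transfer}

We now restrict to the subpath given by Lemma \ref{lem:select}. Let $Y_0$ solve $Y_0'=-Y_0-|Y_0|^2$ with $Y_0(s_+)=Y(s_+)$, and write $s=s_++t$. By Lemma \ref{lem:transfer} and \eqref{eq:plane},
\[
|Y_0|\asymp e^{-t},\qquad\Im Y_0=-u'e^{-t},\qquad\int_{s_+}^\infty\Re Y_0\,ds=\ln r+o(1),
\]
where $u'=u+o(1)$. As long as $t\le3\lambda u/4$ and $|X|\le e^{-\lambda^{1/3}}$, we may replace $Y$ by $Y_0$ in \eqref{eq:polar}, thanks to \eqref{eq:comp}. This gives
\[
\ln|X(s)|=\ln|X(s_+)|+t-\lambda u'(1-e^{-t})+O(1).
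\]
The function $t-\lambda u'(1-e^{-t})$ is convex, and it is nonpositive at both ends of $[0,3\lambda u/4]$. So the bound on $X$ holds on this whole interval.

For $t\in[\lambda u/4,3\lambda u/4]$, both $X$ and $Y$ are exponentially small in $\lambda$. There we have
\[
\ln|Z|=\lambda u-2t+o(\lambda),\qquad(\ln|Z|)'=-2+o(1).
\]
Hence $\ln|Z|$ vanishes exactly once in this range, at a time $s=T$. This time depends continuously on the data, and $T=\lambda u+o(\lambda)$.

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
The estimates above give $\int_0^T(|X|+|Y|)\,ds=O(1)$, so the first part of (a) follows from \eqref{eq:polar}. The last part holds because $\arg Y_0$ stays in a compact subset of $(-\pi,0)$ modulo $2\pi$.

To prove (b), integrate \eqref{eq:XY} over $[0,T]$. The term $\lambda\Im U$ is $o(1)$ at both ends. The interval $[s_-,s_+]$ contributes $o(1)$, by Lemma \ref{lem:transfer} and the bound
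\[
\big||X|^2-|Y|^2\big|\le|X-Y|\,|X+Y|\le|X-Y|\,|U|+\frac{|X-Y|^2}{2\lambda}.
\]
By \eqref{eq:plane}, the intervals $[0,s_-]$ and $[s_+,T]$ contribute respectively
\[
\tfrac12\big(\ln p-\Re S(p,u)\big)+o(1)\qquad\text{and}\qquad-\tfrac12\big(\ln r-\Re S(r,u)\big)+o(1).
\]
Therefore
\[
\lambda(u(T)-u(0))=\frac12\Big(\ln\frac rp+\kappa(u)(r-p)\Big)+o(1).
\]
As $|p-p_j|\le\eta$ and $|r-1/4|\le\eta$, this gives (b) if $\eta$ is small enough and $\lambda$ is large.

Next, \eqref{eq:polar} gives $\arg X(T)=-\lambda\ln r+o(\lambda)$. Since $r$ goes from $1/4-\eta$ to $1/4+\eta$ along the subpath, (c) follows.

We have $\int_0^T\Im X\,ds=-u+o(1)$. So the quantity in (d) equals $T/2+\lambda u+o(\lambda)=(3/2+o(1))T$.

Finally, take $a=s_0-3\ln\lambda$ and $b=s_++3\ln\lambda$. On $[0,s_-]$, $|X|\asymp e^{s-s_0}$ and $|Y|\le e^{-\lambda^{1/3}}$. On $[s_+,T]$, $|Y|\asymp e^{s_+-s}$ and $|X|\le e^{-\lambda^{1/3}}$. On $[s_-,s_+]$, $M\ge|U|/3\asymp1$. This proves (e).
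\end{proof}

\section{Motion of the walls}\label{sec:red}

In this section we prove Lemma \ref{lem:mod} and Proposition \ref{prop:red}. Constants may depend on $N$, $\alpha$, $K$ and $\Lambda$, and we reduce $d_0$ when needed.

\subsection{Modulation}

\begin{proof}[Proof of Lemma \ref{lem:mod}]
The argument is that of \cite[Section 6]{CF}. The functions $\partial_{y_k}w_k$ and $\partial_{\phi_k}w_k$ are orthogonal, have squared $L^2$ norm $2$, and decay exponentially away from $y_k$. So the Jacobian matrix of the left-hand sides of \eqref{eq:orth} with respect to $(y_k,\phi_k)_k$ is
\[
-2\,\mathrm{Id}+O\big(\|m-W_\zeta\|_{L^2}+\sqrt{\mu(\zeta)}\big).
\]
If $\|m-W_{\zeta'}\|_{H^1}+\mu(\zeta')$ is small, the contraction principle gives a unique solution of \eqref{eq:orth} in a small ball of fixed radius around $\zeta'$. It lies at distance $O(\|m-W_{\zeta'}\|_{L^2})$ from $\zeta'$.

Two such parameters $\zeta'$ are close to each other. Indeed, the zeros of $m_1$ are close to the $y_k'$, and $v$ is close to $e^{i\phi_k'}$ there. Hence the solution does not depend on the choice of $\zeta'$, and it commutes with $G$. Its regularity follows from the implicit function theorem, and differentiating \eqref{eq:orth} in time gives \eqref{eq:dzeta}.
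\end{proof}

\subsection{Static estimates}

Let $d(m)\le d_0$ and $\zeta=\zeta(m)$. Put $x_k=(y_k+y_{k+1})/2$ for $1\le k<N$, $x_0=-\infty$ and $x_N=+\infty$. Define the cells $I_k=(x_{k-1},x_k)$ and the set $B_R=\bigcup_k[y_k-R,y_k+R]$. In this subsection, $o(1)$ tends to $0$ with $d(m)$. We will use Bogomolny's identity
\begin{equation}\label{eq:bog}
\ee=\tfrac12|\partial_xm-\sigma n|^2+\sigma\partial_xm_1,\qquad\sigma=\pm1 .
\end{equation}

\begin{lem}\label{lem:soft}
If $d(m^j)\le d_0$, $\mu(\zeta(m^j))\to0$ and $\limsup E(m^j)\le2N$, then $d(m^j)\to0$.
\end{lem}

\begin{proof}
Recentre $m^j$ at its $k$-th wall. A subsequence converges weakly in $H^1_{\rm loc}$ to a map of finite energy which is uniformly close to a wall, and which therefore joins $-\sigma_ke_1$ to $\sigma_ke_1$. By \eqref{eq:bog}, this map has energy at least $2$, with equality only if it is a wall.

The total energy is at most $2N$ in the limit. So the $N$ limits are walls, the convergence is strong in $H^1_{\rm loc}$, and the energy of $m^j$ outside $B_R$ tends to $0$ as $j\to\infty$ and then $R\to\infty$. On each component of the complement of $B_R$, $m^j$ stays close to one of $\pm e_1$, and its energy controls its $H^1$ distance to that vector. This proves the lemma.
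\end{proof}

The force acting on a wall is the jump of the complex flux
\begin{equation}\label{def:Q}
Q=|\partial_xm|^2-|v|^2+2i\,\partial_xm\cdot(m\wedge e_1)=(\partial_xm_1)^2-(v+\partial_xv)\overline{(v-\partial_xv)} .
\end{equation}
If $m\in\HH^2$, then $Q(\pm\infty)=0$ and
\begin{equation}\label{eq:dQ}
\partial_xQ=2\tau\cdot\partial_xm+2i\,\tau\cdot(m\wedge e_1).
\end{equation}

\begin{lem}\label{lem:static}
Let $m\in\HH^2$ with $d(m)\le d_0$, and let $D=\|\tau\|_{L^2}$. Then
\begin{gather}
Q(x_k)=4f_k+o(1)\mu+O(\sqrt\mu\,D+D^2),\label{eq:flux}\\
-C\mu\le E(m)-2N\le C(\mu+D^2).\label{eq:energy}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1. Pointwise bounds.} Put $\tau_\perp=\tau_2+i\tau_3$. The definition of $\tau$ gives $v-\partial_{xx}v=2\ee v-\tau_\perp$, that is,
\begin{equation}\label{eq:conv}
v=\tfrac12e^{-|\cdot|}*(2\ee v-\tau_\perp).
\end{equation}
Let $\varpi(x)=\sum_ke^{-|x-y_k|}+D+\mu$. Then $e^{-|x-x'|}\varpi(x')\le\varpi(x)$ for all $x$ and $x'$, and $A=\sup|v|/\varpi$ is finite. Moreover,
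\begin{equation}\label{eq:far}
\int_{\R\setminus B_R}\ee\,dx\le Ce^{-2R}+o(1).
\end{equation}
Fix $R$, and then $d_0$, so that this is at most $1/2$. On $B_R$ we have $|v|\le e^R\varpi$. So \eqref{eq:conv} gives $A\le e^RE(m)+A/2+1/2$. Using \eqref{eq:conv} once more for the derivative, we get
\begin{equation}\label{eq:point}
|v|+|\partial_xv|\le C\varpi .
\end{equation}
In particular, $|v|+|\partial_xm|\le C(\sqrt\mu+D)$ at $x_k$, where $|m_1|\ge1/2$.

\step{Step 2. The flux.} By \eqref{eq:conv},
\[
(v-\partial_xv)(x_k)=\int_{-\infty}^{x_k}e^{x-x_k}(2\ee v-\tau_\perp)\,dx .
\]
The term in $\tau_\perp$ is $O(D)$. We split the other term into three parts, with $R$ now arbitrary.

On $[y_k-R,y_k+R]$, $m$ is $o(1)$-close to $w_k$ in $H^1$. This interval therefore contributes
\[
e^{i\phi_k}e^{y_k-x_k}\Big(\int_{-R}^R2e^x\sech^3x\,dx+o(1)\Big).
\]
The integral tends to $4$ as $R\to\infty$, and $e^{y_k-x_k}\le\sqrt\mu$. The intervals $[y_j-R,y_j+R]$ with $j<k$ contribute $O(e^R\mu^{3/2})$. On the remaining set we use \eqref{eq:far}, \eqref{eq:point}, and the bound $e^{x-x_k}\varpi(x)\le C(\sqrt\mu+D)$, valid for $x\le x_k$. Letting $d(m)\to0$ and then $R\to\infty$, and arguing in the same way on the right of $x_k$, we obtain
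\begin{align*}
(v-\partial_xv)(x_k)&=4e^{i\phi_k}e^{y_k-x_k}+o(1)\sqrt\mu+O(D),\\
(v+\partial_xv)(x_k)&=4e^{i\phi_{k+1}}e^{x_k-y_{k+1}}+o(1)\sqrt\mu+O(D).
\end{align*}
Also, $|\partial_xm_1|\le2|v||\partial_xv|=o(1)(\sqrt\mu+D)$ at $x_k$. Inserting these estimates in \eqref{def:Q} gives \eqref{eq:flux}.

\step{Step 3. Upper bound for the energy.} Let $q_k=\partial_xm-\sigma_kn$. By \eqref{eq:bog}, $E\le2N+\frac12\sum_k\|q_k\|_{L^2(I_k)}^2$. The tangential part of $\partial_xq_k$ is $\tau+\sigma_km_1q_k$. With $\theta=\tanh(x-y_k)$, it follows that
\[
\tfrac12\partial_x(\theta|q_k|^2)=\Big(\tfrac12(1-\theta^2)+\sigma_km_1\theta\Big)|q_k|^2+\theta\,\tau\cdot q_k .
\]
On $I_k$, $\sigma_km_1=\theta+o(1)$, so the coefficient of $|q_k|^2$ is at least $1/4$. Integrating over $I_k$, and using Step 1 at the endpoints, we get $\|q_k\|^2_{L^2(I_k)}\le C(\mu+D^2)$.

\step{Step 4. Lower bound for the energy.} The set $\{m_1\ne0\}$ has two unbounded components. By \eqref{eq:bog}, each of them carries energy at least $1$. For $1\le k<N$, it also has a bounded component containing $[y_k+1,y_{k+1}-1]$. Denote this component by $I$. It is enough to show that $\int_I\ee\ge2-Ce^{-|I|}$.

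On $I$, let $\psi=\arccos|m_1|$, and let $\psi_0$ be its minimum. If $\psi_0=0$, the claim follows from \eqref{eq:bog}. Otherwise put $\nu=\sin\psi_0$. Then
\[
\ee\ge\tfrac12\big((\partial_x\psi)^2+\sin^2\psi\big)\ge|\partial_x\psi|\sqrt{\sin^2\psi-\nu^2}+\tfrac12\nu^2 .
\]
The function $\psi$ equals $\pi/2$ at both ends of $I$. Using $\sqrt{1-t}\ge1-t/2-t^2/2$ for $t\in[0,1]$, we find
\[
\int_I\ee\,dx\ge2\int_{\psi_0}^{\pi/2}\sqrt{\sin^2\psi-\nu^2}\,d\psi+\frac{|I|}2\nu^2\ge2+\nu^2\Big(\ln\nu+\frac{|I|}2-C\Big).
\]
The minimum of the right-hand side over $\nu>0$ is $2-C'e^{-|I|}$.
\end{proof}

\subsection{The reduced equations}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Lemma \ref{lem:mod} gives $\zeta(0)=\zeta^0+o(1)$. Let $t_*$ be the supremum of the times up to which $d(m)<d_0$ and $\max_k|f_k|<3K\e$. On $[0,t_*)$, $E$ is bounded and $\mu\le K\e$.

\step{Step 1. Energy and dissipation.} On the $k$-th cell of $\zeta^0$, the function $W_{\zeta^0}-w_k$ and its first two derivatives are $O(e^{y_{k-1}-x}+e^{x-y_{k+1}})$, where a missing neighbour contributes nothing. As $\tau(w_k)=0$, this gives $D(0)\le C\sqrt\e$. So $E(m(0))\le2N+C\e$, by \eqref{eq:energy}. Next, \eqref{eq:dE} and \eqref{eq:energy} yield
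\[
\frac d{dt}(E-2N)\le-\frac\alpha2D^2+C\e^2\le-c(E-2N)+C\e
\]
for some $c>0$. Together with the lower bound in \eqref{eq:energy}, this proves that $|E-2N|\le C\e$ on $[0,t_*)$.

By Lemma \ref{lem:soft}, $d(m)=o(1)$ as $\e\to0$, uniformly on $[0,t_*)$. This gives points 1 and 2. Integrating the first inequality above and using Cauchy-Schwarz, we also get
\begin{equation}\label{eq:diss}
\int_t^{t'}D^2\,dt''\le C\e,\qquad\int_t^{t'}D\,dt''\le C\qquad\text{whenever }t'-t\le\Lambda/\e .
\end{equation}

\step{Step 2. The motion law.} By \eqref{eq:F}, $\|\partial_tm\|_{L^2}\le C(D+\e)$. Since $m\wedge n=m\wedge e_1$, \eqref{eq:F} also gives, for $\sigma=\pm1$,
\[
\sigma\,\partial_tm\cdot n+i\,\partial_tm\cdot(m\wedge e_1)=(\alpha+i\sigma)\big(\sigma F\cdot n+iF\cdot(m\wedge e_1)\big).
\]
Up to errors which are $o(1)$ in $L^2$, we have
\[
\partial_{y_k}W_\zeta=-\sigma_k\mathbf 1_{I_k}n,\qquad\partial_{\phi_k}W_\zeta=-\mathbf 1_{I_k}m\wedge e_1,\qquad\sigma_k\mathbf 1_{I_k}n=\mathbf 1_{I_k}\partial_xm .
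\]
Moreover $\int_{I_k}|n|^2=2+o(1)$. So \eqref{eq:dzeta} and \eqref{eq:dQ} give
\[
2\dot\zeta_k=-(\alpha+i\sigma_k)\Big(\frac{Q(x_k)-Q(x_{k-1})}2+2\sigma_kh\Big)+o(1)(D+\e).
\]
By \eqref{eq:flux}, and since $h=-\e$,
\[
\dot\zeta_k=(\alpha+i\sigma_k)(\sigma_k\e+f_{k-1}-f_k)+o(1)(D+\e)+O(D^2).
\]
By \eqref{eq:diss}, the errors integrate to $o(1)$ over $[t,t']$. This is \eqref{eq:law}.
\end{proof}

\section{Resolution when the field is not opposed}\label{sec:res}

We now prove Theorem \ref{th:res}. We may assume that $m(0)\in\HH^2$. Let
\[
P(m)=\tfrac12(1-m_1^2)+h(1-m_1),\qquad\mathcal E(m)=\int\tfrac12|\partial_xm|^2+P(m)\,dx .
\]
The zero set $\mathcal Z$ of $P$ is $\{\pm e_1\}$ if $h=0$, and $\{e_1\}$ if $h>0$. In both cases $P\asymp\operatorname{dist}(\cdot,\mathcal Z)^2$. Under the assumptions of the theorem, $\mathcal E(m(t))$ is finite and
\[
\frac d{dt}\mathcal E(m)=-\alpha\|F\|_{L^2}^2,\qquad\|\partial_tm\|^2_{L^2}=(1+\alpha^2)\|F\|_{L^2}^2 .
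\]
Thus $\mathcal E(m(t))$ has a limit $\mathcal E_\infty$, and $\int_0^\infty\|F\|_{L^2}^2\,dt<\infty$.

By \cite[Theorems 1.2 and 1.3]{Fe}, the non-constant solutions of $F=0$ with $\mathcal E<\infty$ are the walls if $h=0$, and the elements of $G.w_h$ if $h>0$. We call them \emph{profiles}. For fixed $h$, they all have the same energy $\mathcal E_*>0$.

\step{Step 1. Almost stationary sequences.} Let $m^j\in\HH^2$, with $\mathcal E(m^j)$ bounded and $F(m^j)\to0$ in $L^2$. By \eqref{eq:H2}, $\partial_{xx}m^j$ is bounded in $L^2$. So every sequence of translates of $m^j$ has a subsequence which converges in $\mathscr C^1_{\rm loc}$, either to a point of $\mathcal Z$ or to a profile.

After extraction, choose a maximal family of centres $y_1^j<\dots<y_N^j$, with diverging mutual distances, around which $m^j$ converges to profiles. The family is finite, since each profile carries the energy $\mathcal E_*$. By maximality, if $R$ and then $j$ are large, $m^j$ is uniformly close to $\mathcal Z$ and $\partial_xm^j$ is uniformly small outside $B_R=\bigcup_k[y_k^j-R,y_k^j+R]$. There,
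\[
\partial_{xx}v=\big(m_1^2+hm_1-|\partial_xm|^2\big)v+F_2+iF_3 ,
\]
and the coefficient of $v$ is at least $1/2$. Multiplying by $\bar v$ and integrating, we get
\[
\int_{\R\setminus B_R}|\partial_xv|^2+\tfrac14|v|^2\,dx\le\sum_{x\in\partial B_R}|v(x)||\partial_xv(x)|+\|F\|_{L^2}^2 .
\]
The right-hand side tends to $0$ as $j\to\infty$ and then $R\to\infty$.

It follows that $\mathcal E(m^j)\to N\mathcal E_*$ and that $m^j-W^j\to0$ in $H^1$, where $W^j$ is a sum of $N$ profiles as in the theorem. If $h=0$, the orientations alternate, because $m^j$ stays near the same point of $\mathcal Z$ between two consecutive centres.

\step{Step 2. All large times.} Let $t_j\to\infty$. Choose $t_j'\in[t_j-1,t_j]$ such that $F(m(t_j'))\to0$ in $L^2$. Along a subsequence, Step 1 applies to $m(t_j')$, and necessarily $N=\mathcal E_\infty/\mathcal E_*$.

We have $\|m(t_j)-m(t_j')\|_{L^2}\to0$. So $m(t_j)-W^j\to0$ in $L^2$, and the integrals of $P$ at the two times differ by $o(1)$. As $\mathcal E$ converges, the same is true of the integrals of $|\partial_xm|^2$. Since $\partial_{xx}W^j$ is bounded in $L^2$, we conclude that
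\[
\|\partial_x(m(t_j)-W^j)\|_{L^2}^2=\|\partial_xm(t_j)\|_{L^2}^2-\|\partial_xW^j\|_{L^2}^2+2\int(m(t_j)-W^j)\cdot\partial_{xx}W^j\,dx\to0 .
\]
The sequence $(t_j)$ was arbitrary, and $N$ does not depend on it. This proves Theorem \ref{th:res}.\qed

\end{document}
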